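# A complete criterion for differentiating a poset at a point

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p$ be a point of a finite poset $S$. Kleiner and Reitenbach proved that, if the complement of the filter generated by $p$ has width at most two, then the category of $S$-spaces modulo the spaces full at $p$ is the category of $P$-spaces for a finite poset $P$. We replace the width hypothesis by a necessary and sufficient condition: the absence of fifteen explicit configurations, each with at most eight points besides $p$. We construct $P$ and the equivalence in every case. We also find the exact range of validity of the original Kleiner–Reitenbach functor.

## 1. Introduction

Throughout, $k$ is an arbitrary field, posets are finite, and subposets carry the induced order. An *$S$-space* is a finite-dimensional vector space $V$ with subspaces $V(t)$, $t\in S$, such that $t\le t'$ implies $V(t)\subseteq V(t')$. These form a Krull–Schmidt category $S\text{-sp}$.

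We use the following notation.

- ${\uparrow}X$ and ${\downarrow}X$ are the filter and the ideal generated by $X$, and $V(X)=\sum_{t\in X}V(t)$.
- For a filter $F$, the space $k_F$ is $k$, with subspace $k$ at the points of $F$ and $0$ elsewhere.
- A *pair* is a two-element antichain, and $w(X)$ is the width of $X$.
- $\hat a(X)\supseteq X$ is the poset of nonempty antichains of $X$, where $A\le B$ means ${\uparrow}A\supseteq{\uparrow}B$. The point given by a pair $\{x,y\}$ is written $x\wedge y$.
- $(m,n,\dots)$ is a disjoint union of chains of these sizes, and $Z_4$ is the zigzag $a<a'>b<b_1$.

Let $\mathfrak F_p$ be the ideal of morphisms that factor through a space $V$ with $V(p)=V$. We call $S$ **differentiable at $p$** if $S\text{-sp}/\mathfrak F_p$ is $k$-linearly equivalent to $P\text{-sp}$ for some finite poset $P$.

### Previous results

Let $N$ be the set of points incomparable with $p$, let $Q=\{q:q>p\}$, and put $S_p=\hat a(N)\cup Q\subseteq \hat a(S)$. Define $D_p:S\text{-sp}\to S_p\text{-sp}$ by $D_pV=V/V(p)$. Its subspaces are the images of $V(q)$ for $q\in Q$ and of $\bigcap_{t\in A}V(t)$ for $A\in\hat a(N)$.

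**Theorem (Kleiner–Reitenbach [KR, Theorem 5.4]).** *If $w(S\setminus{\uparrow}p)\le2$, then $D_p$ induces an equivalence $S\text{-sp}/\mathfrak F_p\simeq S_p\text{-sp}$.*

Up to duality, the case of a minimal $p$ is the algorithm of Nazarova and Roiter [NR]. Three other lines of work are related.

- Zavadskij's two-point differentiation [Z], extended to orders by Rump [Ru], compares different quotients. For posets it discards only finitely many indecomposables.
- Reduction to vector space categories [GR, Si] needs no width hypothesis, but its result need not be a poset.
- Hammock theory [RV] realizes certain quotients of module categories of representation-directed algebras as categories of $P$-spaces. Lin [L] relates it to the Nazarova–Roiter algorithm.

I know of no earlier necessary and sufficient combinatorial condition for differentiability.

### New results

A *coloured poset* is a poset $T$ with a distinguished ideal $L$ of *black* points. The points of $N=T\setminus L$ are *white*. Let $T(S,p)$ be $S\setminus{\uparrow}p$, with the points below $p$ coloured black.

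In the following list, the letters $a,b$ (with any decoration) are white and all other letters are black. Each order is generated by the displayed relations.

| Name | Points and relations |
|---|---|
| $X_1$ | $a;\quad a';\quad b$ |
| $X_2$ | $a<a';\quad b<b_1;\quad c_1$ |
| $X_3$ | $a;\quad b<b_1<b_2;\quad c_2<c_1$ |
| $X_4$ | $a<a'>b<b_1;\quad c_3<c_2<c_1$ |
| $X_5$ | $a;\quad b<b_1;\quad c_4<c_3<c_2<c_1$ |
| $X_6$ | $d<a;\quad b<b_1<b_2<b_3;\quad c_1$ |
| $X_7$ | $a;\quad b;\quad u;\quad v$ |
| $X_8$ | $d<a;\quad b<b_1;\quad c_2<c_1$ |
| $X_9$ | $a;\quad d<b<b_1;\quad c_3<c_2<c_1$ |
| $X_{10}$ | $d'<d<a;\quad b<b_1<b_2;\quad c_1$ |
| $X_{11}$ | $\{u,v\}<a;\quad b<b_1;\quad c_1$ |
| $X_{12}$ | $a;\quad \{u,v\}<b<b_1;\quad c_2<c_1$ |
| $X_{13}$ | $\{u,v\}<\{a,b_1\};\quad b<b_1;\quad c_3<c_2<c_1$ |
| $X_{14}$ | $d<a;\quad \{u,v\}<\{a,c_1\};\quad b<b_1<b_2$ |
| $X_{15}$ | $d<a;\quad \{u,v\}<b<b_1<b_2;\quad c_1$ |

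Call a coloured poset **admissible** if it contains none of $X_1,\dots,X_{15}$ as a coloured subposet.

**Theorem A.** *A poset $S$ is differentiable at $p$ if and only if $T(S,p)$ is admissible. In that case $P$ is unique up to isomorphism, does not depend on $k$, and is given by the construction in Section 7. The equivalence sends $V$ to a $P$-space with ambient space $V/V(p)$.*

**Theorem B.**

1. *The functor $D_p$ induces an equivalence $S\text{-sp}/\mathfrak F_p\simeq S_p\text{-sp}$ if and only if every three-element antichain of $S\setminus{\uparrow}p$ has at least two points below $p$.*
2. *$S$ has only finitely many indecomposable spaces, up to isomorphism, if and only if it is differentiable at every point.*

Proposition 2.3 shows that ${\uparrow}p$ can never be replaced by a nonempty nonprincipal filter. Vector space duality gives the corresponding statements for ideals.

Theorem A allows arbitrary width. It applies to posets for which the hypothesis of [KR] fails at every point, and it can reduce a wild poset to one of finite type. Examples are in Section 7.

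We use the theorem of [NR] that, for a poset of width at most two, the indecomposable spaces are the $k_F$. Kleiner's finite-type criterion is used only in Theorem B(2). We also use Fitting's lemma: an endomorphism of an indecomposable space is invertible or nilpotent.

## 2. Reduction to the coloured poset

For a coloured poset $T$ and a $T$-space $U$, put $H(U)=U/U(L)$. Call $U$ **relevant** if it is indecomposable and $H(U)\neq0$. Call $T$ **good** if it has finitely many relevant spaces up to isomorphism, and $\dim H(U)=1$ for each of them.

For good $T$, let $\mathcal H(T)$ be a set of representatives of the relevant spaces. Put $U\le U'$ if some $f:U'\to U$ has $Hf\ne0$. This is a partial order by Fitting's lemma, and $k_\emptyset$ is its greatest element. Identify a white point $t$ with $k_{\uparrow t}$. Then
$$U\le t\iff U(t)\not\subseteq U(L).\tag{2.1}$$

The next proposition is an instance of the standard reduction to vector space categories [GR, Si].

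**Proposition 2.1.** *Suppose that $T=T(S,p)$ is good. Let*
$$P=(\mathcal H(T)\setminus\{k_\emptyset\})\sqcup Q,$$
*with the given orders on the two parts, and with $U<q$ when $U\le t$ for some white $t<q$. Then $S\text{-sp}/\mathfrak F_p\simeq P\text{-sp}$.*

*Proof.* Put $GV=V/V(p)$ and $GV(q)=V(q)/V(p)$. For $U\in\mathcal H(T)$, fix $\epsilon_U\in U\setminus U(L)$ and put
$$GV(U)=\{f(\epsilon_U)+V(p): f\in\operatorname{Hom}(U,V|_T)\}.$$
These subspaces increase with $U$. Moreover, $GV(k_\emptyset)=GV$, and $GV(t)$ is the image of $V(t)$. So $G$ is a functor to $P\text{-sp}$. It kills $f:V\to V'$ exactly when $f(V)\subseteq V'(p)$, that is, when $f\in\mathfrak F_p$.

*Fullness.* Given $\beta:GV\to GV'$, decompose $V|_T$ into indecomposables. Summands with $H=0$ lie in $V(p)$, and we map them to zero. On a relevant summand $U$, choose a morphism to $V'|_T$ that sends $\epsilon_U$ into the coset $\beta(\epsilon_U+V(p))$. The resulting $T$-morphism lifts $\beta$. It therefore also respects the subspaces at ${\uparrow}p$, since these contain the subspace at $p$.

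*Density.* Given a $P$-space $W$, put $W(k_\emptyset)=W$. Form the $T$-space
$$V=\bigoplus_{U\in\mathcal H(T)}U\otimes W(U).$$
The functionals $U\to H(U)\cong k$ define a surjection $\pi:V\to W$. Put $V(p)=\ker\pi$ and $V(q)=\pi^{-1}W(q)$. By (2.1), this is an $S$-space.

Identify $GV$ with $W$. Clearly $GV(U')\supseteq W(U')$. A morphism $U'\to U\otimes W(U)$ has nonzero composite with $\pi$ only if $U\le U'$, and then $W(U)\subseteq W(U')$. Hence $GV\cong W$. ∎

**Proposition 2.2.** *If $S$ is differentiable at $p$, then $T=T(S,p)$ is good.*

*Proof.* Let $G:S\text{-sp}\to P\text{-sp}$ induce the equivalence. Every nonzero morphism to $k_\emptyset$ is a split epimorphism. The same then holds for the nonzero space $Gk_\emptyset$. This space receives a nonzero morphism from the $P$-space $k_\emptyset$, so $Gk_\emptyset\cong k_\emptyset$. Applying $\operatorname{Hom}(k_\emptyset,-)$ in the quotient category shows that the ambient space of $GV$ is naturally $V/V(p)$.

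Let $U$ be relevant. Let $V$ be the induced $S$-space: its ambient space is $U$, and $V(q)=U(T\cap{\downarrow}q)$ for $q\in S$. Then $\operatorname{Hom}(V,X)=\operatorname{Hom}(U,X|_T)$ for all $X$. So $V$ is indecomposable, and $V/V(p)=H(U)$.

Since $G$ is full and dense, there is $f:X\to V$ with the following properties:

- $GX$ is a direct sum of copies of $k_\emptyset$ and of the spaces $k_{\uparrow x}$, $x\in P$;
- $Gf$ is onto on the ambient space and on every subspace.

Define $X'$ by $X'|_T=X|_T$ and $X'(q)=f^{-1}V(q)$ for $q\ge p$. The same linear map gives $f':X'\to V$. Now $Gf'$ is injective, and is onto on the ambient space and on every subspace. So it is an isomorphism.

Choose $g:V\to X'$ with $G(f'g)=1$. Then $f'g$ is not nilpotent, so it is invertible. Since $V$ is induced, $g$ is also a morphism $V\to X$. Thus $V$ is a summand of $X$.

The endomorphism ring of $GV$ is a nonzero quotient of a local ring. So $GV$ is an indecomposable summand of $GX$, and hence is one of $|P|+1$ one-dimensional spaces. By fullness and Fitting's lemma, $GV$ determines $V$, and hence $U$. ∎

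The category $P\text{-sp}$ determines $P$. Indeed, its indecomposable objects that are projective with respect to cokernels are $k_\emptyset$ and the $k_{\uparrow x}$ [KR, §2.2]. The nonzero morphisms between them recover the order.

**Proposition 2.3.** *Let $F$ be a nonempty nonprincipal filter of $S$. The quotient of $S\text{-sp}$ by the spaces full at every point of $F$ is not $k$-linearly equivalent to any $P\text{-sp}$.*

*Proof.* Suppose that $G$ induces such an equivalence. As above, $GV$ has ambient space $V/V_F$, where $V_F=\bigcap_{t\in F}V(t)$. Choose $V$ with $GV\cong k_P$. Then $V_F$ is a hyperplane in $V$.

For $t\in F$ we have $Gk_{\uparrow t}\ne0$, because $F\neq{\uparrow}t$. Every nonzero $P$-space has a nonzero morphism to $k_P$. By fullness, $V(t)\not\subseteq V_F$, so $V(t)=V$. This holds for all $t\in F$, so $V_F=V$, a contradiction. ∎

It remains to prove that *good* and *admissible* are equivalent, and to compute $\mathcal H(T)$.

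## 3. Removing a black point

A space $W$ is **free on** an ideal $K$ if there are linearly independent subspaces $E_t$, $t\in K$, such that $W(t)=\sum_{z\le t}E_z$ for all $t\in K$. We need three elementary facts.

- Freeness means that $W|_K$ is a direct sum of spaces $k_\emptyset$ and $k_{\uparrow t}$. So it passes to direct summands.
- If $W$ is free on $K$, then any complements $E_t$ of $\sum_{z<t}W(z)$ in $W(t)$, for $t\in K$, are independent. This is a dimension count.
- If $W$ is free on $K$, then morphisms from $W|_K$ lift through every morphism that is onto on the ambient space and on all subspaces. One lifts separately on each $E_t$ and on a complement of $W(K)$.

Let $l$ be a minimal black point of $T$, let $J=T\setminus{\uparrow}l$, and let $\mathcal B$ be a set of pairs in $J$. Inside $\hat a(T)$, put
$$\hat T=T\cup\{x\wedge y:\{x,y\}\in\mathcal B\},\qquad \hat J=\hat T\setminus{\uparrow}l,\qquad T'=\hat T\setminus\{l\}.$$
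Colour $x\wedge y$ black exactly when $x$ or $y$ is black.

Extend a $T$-space $V$ to $\hat T$ by $V(x\wedge y)=V(x)\cap V(y)$. Let $\Phi V$ be the $T'$-space $V/V(l)$ with the image subspaces. Then $H\Phi\cong H$.

The following reverse construction adapts [KR, Proposition 5.2]. Given a $T'$-space $W$, choose complements $E_t$ as above for all $t\in T'$. Choose also a complement $E$ of $W(\hat J)$ in $W$. Form the external direct sum
$$U=E\oplus\bigoplus_{t\in\hat J}E_t,$$
and let $\pi:U\to W$ be the sum map. Put
$$U(t)=\bigoplus_{z\le t}E_z\quad(t\in\hat J),\qquad U(l)=\ker\pi,\qquad U(t)=\pi^{-1}W(t)\quad(t>l).$$
Then $U(x\wedge y)=U(x)\cap U(y)$. So the $T$-space $\Psi W=U|_T$ satisfies $\Phi\Psi W\cong W$. In particular, $\Phi$ is dense.

A linear lift of a morphism $\Phi V\to\Phi V'$ automatically respects the subspaces at ${\uparrow}l$. Since $U$ is free on $\hat J$, it follows that
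$$\text{every morphism }W\to\Phi V\text{ lifts to a morphism }\Psi W\to V.\tag{3.1}$$

Call the passage from $T$ to $T'$ a **step** in each of the following cases.

- **Full step:** $w(J)\le2$, and $\mathcal B$ consists of all pairs in $J$.
- **Deletion:** $\mathcal B=\emptyset$, and every relevant $T'$-space is free on $J$.
- **One-pair step:** $\mathcal B=\{\{x,y\}\}$; the set $J\setminus{\downarrow}\{x,y\}$ is a possibly empty chain above both $x$ and $y$; and every relevant $T'$-space is free on the ideals ${\downarrow}x$ and ${\downarrow}y$ of $T'$.

The full step is the classical differentiation. The other two put no bound on $w(J)$.

**Lemma 3.1.** *For a step, $\Phi$ induces a bijection between the isomorphism classes of relevant spaces, and every relevant $V$ is a summand of $\Psi\Phi V$. If $T'$ is good, then $T$ is good, and $\Phi$ gives an order isomorphism $\mathcal H(T)\cong\mathcal H(T')$ that fixes the white points of $T$.*

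*Proof.* Let $W$ be a relevant $T'$-space, let $U=\Psi W$, and let $V$ be any $T$-space. We claim that every morphism $\Phi V\to W$ lifts to a morphism $V\to U$. Write $h:V\to W$ for the composite linear map. We need a lift of $h$ that respects the subspaces at $J$.

For a full step, $V|_J$ is a sum of spaces $k_F$, where each $F$ has at most two minimal points. So $V$ is free on $\hat J$, and the lift exists.

For a deletion, $\pi$ is bijective, and the lift exists.

For a one-pair step, $\pi$ restricts to isomorphisms $U(x)\to W(x)$ and $U(y)\to W(y)$. Their inverses $\sigma_x,\sigma_y$ respect the subspaces below $x$ and below $y$, respectively. In particular, they agree on $W(x\wedge y)$. Hence $\sigma_xh|_{V(x)}$ and $\sigma_yh|_{V(y)}$ agree on $V(x)\cap V(y)$. They define a lift on $V(x)+V(y)$, which we extend to a linear lift on $V$.

The remaining points $t\in J$ form a chain above $x$ and $y$. The choice of complements therefore gives $\ker\pi\subseteq U(x)+U(y)\subseteq U(t)$. So $U(t)=\pi^{-1}W(t)$, and the lift respects these subspaces too. This proves the claim.

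Now let $V$ be relevant, and choose a relevant summand $W$ of $\Phi V$. Lift its inclusion and projection to $f:\Psi W\to V$ and $g:V\to\Psi W$. Since $\Phi(fg)$ is a nonzero idempotent, $fg$ is invertible. Thus $\Phi V\cong W$, and $V$ is a summand of $\Psi W$.

Conversely, for relevant $W$, a decomposition of $\Psi W$ has exactly one indecomposable summand that is not killed by $\Phi$. This proves the bijection.

By (3.1), $\Phi$ is surjective on morphisms out of a relevant space. Together with $H\Phi\cong H$, this gives the order isomorphism. Finally, $\Phi k_{\uparrow t}=k_{\uparrow t}$ for white $t$. ∎

For an ideal $K$ of $T$, let $K'$ be the ideal of $T'$ generated by $K\setminus\{l\}$. It consists of $K\setminus\{l\}$ and the new points $x\wedge y$ with $x\in K$ or $y\in K$.

**Lemma 3.2.** *Consider a step, a relevant $T$-space $V$, and $W=\Phi V$. Then $V$ is free on $K$ provided that:*

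1. *$W(x\wedge y)=0$ for each $\{x,y\}\in\mathcal B$ contained in $K$; and*
2. *$l\notin K$, or $W$ is free on $K'$.*

*Proof.* It suffices to treat $U=\Psi W$. We first show that $U$ is free on the ideal $K\cup K'$ of $\hat T$. If $l\notin K$, this ideal lies in $\hat J$, and we are done.

If $l\in K$, use the summands $E_t$ for $t\in K'\cap\hat J$, the space $\ker\pi$ at $l$, and arbitrary lifts of $E_t$ for $t\in K'$ above $l$. These generate the required subspaces. They are independent because the $E_t$, $t\in K'$, are independent in $W$.

Now restrict to $K$. By (1), a new point $x\wedge y\in K'$ with $E_{x\wedge y}\ne0$ has exactly one of $x,y$ in $K$, say $x$. For $t\in K$, we have $x\wedge y\le t$ if and only if $x\le t$. Absorbing $E_{x\wedge y}$ into $E_x$ shows that $U$ is free on $K$. ∎

## 4. Good posets are admissible

Goodness has two permanence properties.

- It passes to coloured subposets, since induction is fully faithful and preserves $H$.
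- It passes from $T$ to $T'$ along any dense additive functor $\Phi$ with $H\Phi\cong H$, since each relevant $T'$-space is then the image of a relevant $T$-space.

**Lemma 4.1.** *Let $u,v$ be distinct minimal black points of $T$ with the same set $Z$ of strict upper bounds. Suppose that $T\setminus(Z\cup\{u,v\})$ consists of two mutually incomparable chains with greatest points $x$ and $y$, where $y$ is black. Form $T'$ by changing the set of strict upper bounds of $u$ and $v$ to ${\uparrow}\{x,y\}$. If $T$ is good, so is $T'$.*

*Proof.* Let $\Phi V=V/(V(u)+V(v))$. At $t\ne u,v$, take the image of $V(t)$. At $u$ and $v$, take the images of
$$V(x)\cap(V(y)+V(v))\quad\text{and}\quad V(x)\cap(V(y)+V(u)),$$
respectively. This is an additive functor to $T'\text{-sp}$. Since $y$ is black, $H\Phi\cong H$.

Given a $T'$-space $W$, put $V=W\oplus W/W(u)\oplus W/W(v)$. Let $V(u)$ and $V(v)$ be the second and third summands, and put
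$$V(t)=\begin{cases}W(t)\oplus0\oplus0,&t\le x,\\ \{(z,\bar z,\bar z):z\in W(t)\},&t\le y,\\ W(t)\oplus V(u)\oplus V(v),&t\in Z.\end{cases}$$
The first intersection above is $W(x)\cap W(y)\cap W(u)=W(u)$. Likewise, the second is $W(v)$. So $\Phi V\cong W$, and $\Phi$ is dense. ∎

**Proposition 4.2.** *None of $X_1,\dots,X_{15}$ is good. Hence every good poset is admissible.*

*Proof.* For $X_1$, three distinct lines in a plane give a relevant space with $\dim H=2$.

For $X_7$, take a space with basis $x_0,\dots,x_n,y_1,\dots,y_n$. At $a,b,u,v$, take the spans of the $x_i$, the $y_i$, the $x_{i-1}+y_i$ and the $x_i+y_i$, respectively. Its endomorphisms are those of the indecomposable Kronecker module $k^n\rightrightarrows k^{n+1}$. Its black subspaces span dimension at most $2n$. So there are infinitely many relevant spaces.

Each remaining poset reduces to an earlier one, as the table shows.

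| Poset | Operation | Subposet of the result | Isomorphic to |
|---|---|---|---|
| $X_2$ | full step at $c_1$ | $a;\ b;\ a'\wedge b_1$ | $X_1$ |
| $X_3$ | full step at $c_2$ | $a\wedge b_2<a;\ b<b_1;\ c_1$ | $X_2$ |
| $X_4$ | full step at $c_3$ | $a;\ b<a'\wedge b_1<b_1;\ c_2<c_1$ | $X_3$ |
| $X_5$ | full step at $c_4$ | $b<b_1>a\wedge b_1<a;\ c_3<c_2<c_1$ | $X_4$ |
| $X_6$ | full step at $d$ | $a;\ b<b_1<b_2;\ c_1\wedge b_3<c_1$ | $X_3$ |
| $X_8$ | full step at $d$ | $a;\ b;\ c_2;\ c_1\wedge b_1$ | $X_7$ |
| $X_9$ | full step at $d$ | $a\wedge c_1<a;\ b<b_1;\ c_3<c_2$ | $X_8$ |
| $X_{10}$ | full step at $d'$ | $d<a;\ b<b_1;\ c_1\wedge b_2<c_1$ | $X_8$ |
| $X_{11}$ | Lemma 4.1, $x=b_1$, $y=c_1$ | $a;\ b;\ u;\ v$ | $X_7$ |
| $X_{12}$ | Lemma 4.1, $x=a$, $y=c_1$ | $\{u,v\}<a;\ b<b_1;\ c_2$ | $X_{11}$ |
| $X_{13}$ | Lemma 4.1, $x=b$, $y=c_1$ | $a;\ \{u,v\}<b<b_1;\ c_3<c_2$ | $X_{12}$ |
| $X_{14}$ | Lemma 4.1, $x=b_2$, $y=d$ | $\{u,v\}<a;\ b<b_1;\ c_1$ | $X_{11}$ |
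| $X_{15}$ | Lemma 4.1, $x=a$, $y=c_1$ | the whole poset | $X_{14}$ |

The two permanence properties finish the proof. ∎

## 5. The structure of admissible posets

In this section $T$ is admissible and its white part $N$ is not a chain. Recall that a black point is never above a white one.

Remove least elements from $N$ for as long as possible. Since $X_1$ is excluded, what remains has exactly two minimal points $a,b$. Thus $N=N_*\cup{\uparrow}\{a,b\}$, where $N_*$ is a chain below both $a$ and $b$.

The white points incomparable with $b$ form a chain $a<a_1<a_2<\cdots$. Those incomparable with $a$ form a chain $b<b_1<b_2<\cdots$. Either chain may have just one point. We have
$$N=N_*\cup{\uparrow}a\cup\{b,b_1,\dots\}=N_*\cup{\uparrow}b\cup\{a,a_1,\dots\}.\tag{5.1}$$
In particular, an ideal that contains a white pair contains $\{a,b\}$.

By $X_7$, the black points incomparable with both $a$ and $b$ form a chain $c_1>\dots>c_r$, where $r\geq0$. Every other black point is below $a$ or $b$. Let $N_i$ be the set of white points incomparable with $c_i$, and put $N_0=N$. Then $N_0\supseteq N_1\supseteq\dots\supseteq N_r$ are ideals of $N$.

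By $X_2$, the set $N_1$ cannot contain both $a_1$ and $b_1$. Name $a$ and $b$ so that
$$c_1<a_1\quad\text{whenever both points exist.}\tag{5.2}$$
Let $s$ be the number of indices $i\ge1$ with $b_1\in N_i$. In particular, $s=0$ if $b_1$ does not exist. By $X_5$ and $X_3$,
$$s\le3,\qquad\text{and}\qquad c_2<b_2\ \text{ if $s\ge2$ and $b_2$ exists.}\tag{5.3}$$

We say that $T$ has **type $1^*$** if $s=1$, $b_2\in N_1$, and some black point $d<a$ is incomparable with both $b_2$ and $c_1$. Such a point $d$ is unique, by $X_{10}$ and $X_{11}$. Otherwise $T$ has **type $s$**.

The next table defines the **skeleton** $\Sigma\subseteq T$, the **critical pairs** $A_0,\dots,A_n$, and an auxiliary set $A_{n+1}$.

| Type | $\Sigma$ | $A_0,\dots,A_n$ | $A_{n+1}$ |
|---|---|---|---|
| $0$ | $N\cup\{c_1,\dots,c_r\}$ | $\{a,b\}$ | not needed |
| $1$ | $N\cup\{c_1\}$ | $\{a,b\},\{b_1,c_1\}$ | $\{a,b_2\}$ if $b_2\in N_1$; otherwise $\{a\}$ |
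| $2$ | $N\cup\{c_1,c_2\}$ | $\{a,b\},\{b_1,c_2\},\{a,c_1\}$ | $\{b\}$ |
| $3$ | $N\cup\{c_1,c_2,c_3\}$ | $\{a,b\},\{b_1,c_3\},\{a,c_2\},\{b,c_1\}$ | $\{a,b_1\}$ |
| $1^*$ | $N\cup\{c_1,d\}$ | $\{a,b\},\{b_1,c_1\},\{b_2,d\},\{a,c_1\}$ | $\{b\}$ |

Call the points of $T\setminus\Sigma$ *loose*. They form a black ideal. Indeed, a black point above $c_i$ is some $c_j$ with $j\le i$, and a black point strictly above $d$ would contradict the uniqueness of $d$.

For $0\le j\le n$, let $L_j$ be the set of loose points outside ${\downarrow}A_j$. Call a loose point *idle* if it lies in no $L_j$. In type $0$, all loose points are idle.

**Lemma 5.1.** *Suppose that the type is not $0$, and let $0\le j\le n$.*

*(a) For $0\le i\le n$, the set $A_{j+1}$ meets ${\downarrow}A_i$ if and only if $i\ne j$.*

*(b) For $x\in A_j$, the ideal ${\downarrow}x$ contains no critical pair. If $j\ge1$, no point of $\Sigma$ is below both points of $A_j$.*

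*(c) The set $R_j=\Sigma\setminus({\downarrow}A_j\cup{\uparrow}A_{j+1})$ is a chain above both points of $A_j$.*

*(d) $L_j$ is a chain below every point of $A_{j+1}$.*

*Proof.* In each type, the points of $A_0\cup\dots\cup A_{n+1}$ form three mutually incomparable chains
$$d<a,\qquad b<b_1<b_2,\qquad c_s<\dots<c_1,$$
where $d$ and $b_2$ are omitted if they do not occur. These chains contain all black points of $\Sigma$, and each $A_j$ with $1\le j\le n$ contains a black point. Parts (a) and (b) can now be read from the table.

(c) A point of $R_0$ lies in $N_s$. By (5.1) and (5.2), it is above both $a$ and $b$. It is incomparable with $b_1$, so $R_0$ is a chain by $X_1$. For $j\ge1$, (5.1) gives the following cases.

- Let $j=1$. If $b_2\in A_2$, then $R_1$ is empty. Otherwise $R_1\subseteq\{b_2,b_3,\dots\}$. These points are above $c_s$, by (5.3) or by the definition of $A_2$.
- Let $A_j=\{a,c_1\}$, in type $2$ or $1^*$. Then $R_j=\{a_1,a_2,\dots\}$, and (5.2) applies.
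- In type $3$, the set $R_2$ is empty by (5.2), and $R_3$ is empty.
- In type $1^*$, the set $R_2$ consists of the $b_i$ with $i\ge3$ that are not above $c_1$. They are above $d$ by $X_6$.

(d) We have $L_0=\{c_{s+1},\dots,c_r\}$, which is a chain below $b_1$ and $c_s$. By (a), it is disjoint from $L_j$ for $j\ge1$. So every $l\in L_j$ with $j\ge1$ is below $a$ or $b$.

*Case $j=1$.* Here $l$ is incomparable with $b_1$ and $c_s$, so $l<a$. Thus $L_1$ is a chain by $X_{11}$.

- In types $2$ and $3$, we have $l<c_{s-1}$ by $X_8$.
- If $s=1$ and $b_2\in N_1$, then $l<b_2$. Otherwise $l$ would be the point $d$, which is not loose.
- In type $1^*$, the point $l$ is comparable with $d$ by $X_{11}$. Since the loose points form an ideal, $l<d$.

*Case $j=2$, types $2$ and $3$.* Here $l$ is incomparable with $a$ and $c_{s-1}$, so $l<b$. Thus $L_2$ is a chain by $X_{12}$. In type $3$, we also have $l<c_1$ by $X_9$.

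*Case $j=2$, type $1^*$.* Here $l$ is incomparable with $b_2$ and $d$, so $l<a$. The uniqueness of $d$ gives $l<c_1$. Thus $L_2$ is a chain by $X_{14}$.

*Case $j=3$, type $3$.* Here $l$ is incomparable with $b$ and $c_1$, so $l<a$. Then $l<b_1$ by $X_8$, and $L_3$ is a chain by $X_{13}$.

*Case $j=3$, type $1^*$.* Here $l$ is incomparable with $a$ and $c_1$, so $l<b$. Thus $L_3$ is a chain by $X_{15}$. ∎

By *a skeleton* we mean an admissible poset that equals its own skeleton. The poset $\Sigma$ is one, and has the same type as $T$.

Let $\Sigma^{+e}$ be obtained from $\Sigma$ by inserting a chain of $e$ white points above $N_*$ and below both $a$ and $b$. The new points are comparable with all white points, whereas each white point of each $X_i$ belongs to a white pair. So $\Sigma^{+e}$ is again a skeleton, with the same type and the same critical pairs.

## 6. Admissible posets are good

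We say that a set of pairs **controls** $T$ if every relevant $T$-space is free on every ideal that contains none of these pairs. We prove goodness and control together, because control supplies the freeness hypotheses of deletions and one-pair steps.

The first lemma is a variant of the classical combinatorial argument behind Kleiner's criterion [K].

**Lemma 6.1.** *Let $T$ be a skeleton of type $0$, $1$, $2$ or $3$, with $r\ge1$. Then the full step at $c_r$ gives an admissible poset $T'$.*

*Proof.* Here $J=N_r$ has width two. Put
$$Y_0=(1,1,1),\quad Y_1=(2,2),\quad Y_2=(1,3),\quad Y_3=Z_4,\quad Y_4=(1,2).$$
For $i\le\min(r,4)$, the set $N_i$ contains no $Y_i$, and hence neither does $J$.

The black points of $T'$ form a chain, which excludes $X_6,\dots,X_{15}$. Let $N_i'$ be $N_i$ together with all new points. We must show that $N_i'$ contains no $Y_i$, for $i\le\min(r-1,4)$. Any such copy would use a new point.

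*Any two new points are comparable.* Suppose that $x\wedge y$ and $x'\wedge y'$ are not. After renaming, $x'\notin{\uparrow}\{x,y\}$. Since the width is two, we may assume $x'<x$. Then $y\notin{\uparrow}\{x',y'\}$, which forces $y<y'$. The chains $x'<x$ and $y<y'$ form $Y_1$ in $J$, a contradiction.

Since the width of $N$ is two, an old white point is incomparable with $x\wedge y$ exactly when it is strictly below one of $x,y$ and incomparable with the other. Both possibilities cannot occur for the same pair, because $J$ contains no $Y_1$. So, after renaming, the white points of $T'$ incomparable with $x\wedge y$ form the chain
$$\{z\in J: z<x,\ z\text{ is incomparable with }y\}.\tag{6.1}$$

This excludes $Y_0$. If $r\ge2$, the chain (6.1) has at most one point, which excludes $Y_1$. If $r\ge4$, it is empty, which excludes every $Y_i$.

It remains to exclude $Y_2$ from $N_2'$ when $r=3$. The isolated point $z$ of such a copy must be old. It is incomparable with some new point $x\wedge y$, where $z<x$ and $z$ is incomparable with $y$.

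Suppose that another point $y'\in N_2$ is incomparable with $z$. Then $y'$ is comparable with $y$, and $y'\not\ge x$. If $y'$ is incomparable with $x$, we obtain $Y_1$ in $N_1$. If $y'<x$, then $z<x>y'<y$ is $Y_3$ in $J$. So there is no such $y'$.

Any new point incomparable with $z$ is therefore of the form $x'\wedge y$ with $z<x'$. Since $J$ contains no $Y_2$, we have $x'=x$. Thus $z$ is incomparable with only two points of $N_2'$, a contradiction. ∎

**Lemma 6.2.** *Every skeleton $T$ of type $0$, $1$, $2$ or $3$ is good and is controlled by its critical pairs.*

*Proof.* Use induction on $r$. If $r=0$, then $T=N$ has width two, so it is good. An ideal not containing $\{a,b\}$ is a chain, and every space is free on a chain.

Let $r\ge1$, and make the full step at $c_r$. Let $K$ be an ideal of $T$ containing no critical pair. Then $K$ contains no white pair, so condition (1) of Lemma 3.2 holds. By Lemmas 3.1, 3.2 and 6.1, it suffices to show two things: $T'$ is a skeleton of one of the four types, and $K'$ contains no critical pair of $T'$ if $c_r\in K$.

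*Type $0$.* By (5.1), every point of $N_r$ outside $N_*\cup\{a,b\}$ is above both $a$ and $b$. So every new point other than $a\wedge b$ is above both. Thus $T'$ is a skeleton of type $0$ with the same critical pair, and $K'$ does not contain it.

*Type $s\ge1$.* Here $r=s$. Put $m=a\wedge b_1$. By (5.1) and (5.2), every pair of $N_s$ other than $\{a,b\}$ lies in ${\uparrow}\{a,b_1\}$. So every new point other than $a\wedge b$ lies in ${\uparrow}m$.

The distinguished pair of $T'$ is therefore $\{b,m\}$. By (6.1), $b$ is the only white point incomparable with $m$. If $s\ge2$, then (5.2) and (5.3) show that the white points incomparable with $b$ form the chain $m<a<a_1<\cdots$.

Thus $T'$ is a skeleton of type $s-1$. The points $b,m$ play the roles of $a,b$, and for $s\ge2$ the point $a$ plays the role of $b_1$. The critical pairs of $T'$ are $\{b,m\},A_2,\dots,A_s$.

If $c_s\in K$, then $b_1\notin K$. So $\{b,m\}\subseteq K'$ would force $\{a,b\}\subseteq K$, which is false. Nor does $K'$ contain any of $A_2,\dots,A_s$. ∎

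An **extension** of a skeleton $\Sigma$ is a coloured poset $T\supseteq\Sigma$ such that:

- $T\setminus\Sigma$ is a black ideal;
- the sets $L_j=(T\setminus\Sigma)\setminus{\downarrow}A_j$ satisfy Lemma 5.1(d), or $L_0=\emptyset$ in type $0$.

We use the words *loose* and *idle* as before. The sets $L_j$ are disjoint, by Lemma 5.1(a). Section 5 shows that an admissible poset whose white part is not a chain is an extension of its skeleton.

**Lemma 6.3.** *Suppose that all skeletons of a given type are good and controlled by their critical pairs. Let $T$ be an extension of such a skeleton $\Sigma$, and put $e=\sum_j|L_j|$. Then:*

- *$T$ is good and is controlled by the critical pairs of $\Sigma$;*
- *relevant $T$-spaces vanish at all idle points;*
- *a sequence of steps leads from $T$ to $\Sigma^{+e}$.*

*Proof.* Use induction on the number of idle points plus $\sum_j(j+1)|L_j|$. If this number is zero, then $T=\Sigma$.

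Suppose first that there are idle points. They form an ideal, so one of them, $l$, is minimal in $T$. The induction hypothesis applies to $T'=T\setminus\{l\}$. The ideal $T\setminus{\uparrow}l$ contains no critical pair, so the passage to $T'$ is a deletion. Lemmas 3.1 and 3.2 give goodness and control. For relevant $W$, the space $\Psi W$ is $W$ extended by zero at $l$, which gives the vanishing statement.

Suppose now that there are no idle points. Choose a minimal loose point $l$, say $l\in L_j$. Then $l$ is the least point of $L_j$ and is below all of $A_{j+1}$. Hence $J=T\setminus{\uparrow}l$ satisfies
$$A_j\subseteq J,\qquad J\setminus{\downarrow}A_j\subseteq R_j.$$
Take $\mathcal B=\{A_j\}$, and let $m$ be the new point of $T'$.

If $j=0$, then $m=a\wedge b$ is white, and $T'$ is an extension of $\Sigma^{+1}$.

If $j\ge1$, then $m$ is black. By Lemma 5.1(b), the set $T'\setminus\Sigma$ is an ideal. By Lemma 5.1(a), $m$ is outside ${\downarrow}A_i$ exactly for $i=j-1$. The chain $L_{j-1}$ is below both points of $A_j$, and hence below $m$. So $T'$ is an extension of $\Sigma$ in which $L_j$ has lost one point and $L_{j-1}$ has gained one.

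In both cases the induction hypothesis applies to $T'$. By Lemma 5.1(b) and (c), the passage from $T$ to $T'$ is then a one-pair step. Lemma 3.1 gives goodness. If an ideal $K$ contains no critical pair, neither does $K'$, so Lemma 3.2 gives control. The descriptions of $T'$ also show that the steps end at $\Sigma^{+e}$. ∎

**Lemma 6.4.** *Every skeleton $T$ of type $1^*$ is good and is controlled by its critical pairs.*

*Proof.* The set $J=T\setminus{\uparrow}d$ consists of $c_1$ and part of the chain $N_*\cup\{b,b_1,\dots\}$. So the full step at $d$ is available. By $X_6$, its new points are the $c_1\wedge z$ with $z\in N_*\cup\{b,b_1,b_2\}$. Put $c_2=c_1\wedge b_2$ and $c_3=c_1\wedge b_1$.

The white part is unchanged, and the black part of $T'$ is a chain with top $c_1$. So only $X_3$, $X_4$ or $X_5$ could occur in $T'$.

The white points incomparable with $c_2$ form the set $N_1\setminus{\uparrow}b_2$. A point of this set outside ${\downarrow}\{a,b_1\}$ is above $a$ by (5.1), and is incomparable with $b_2$. It is therefore above $b_1$ by $X_2$. Such points form a chain by $X_1$.

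Hence the only white pairs incomparable with $c_2$ are $\{a,b\}$ and $\{a,b_1\}$. The only one incomparable with $c_3$ is $\{a,b\}$, and there are none for the lower black points. This excludes $X_3,X_4,X_5$.

So $T'$ is admissible of type $2$. It has $L_0=\{c_3\}$, and its other loose points $c_1\wedge z$, $z\le b$, are idle. By Lemmas 6.2 and 6.3, it is good and is controlled by $\{a,b\}$, $\{b_1,c_2\}$ and $\{a,c_1\}$. Thus $T$ is good.

Let $K$ be an ideal containing no critical pair of $T$. A pair of $J$ contained in $K$ has the form $\{c_1,z\}$ with $z\le b$. Its meet is idle, so condition (1) of Lemma 3.2 holds.

If $d\in K$, then $b_2\notin K$. In that case $\{b_1,c_2\}\subseteq K'$ would force $\{b_1,c_1\}\subseteq K$. So $K'$ contains no critical pair of $T'$, and condition (2) holds too. ∎

**Proposition 6.5.** *Every admissible coloured poset is good.*

*Proof.* If $N$ is not a chain, combine Section 5 with Lemmas 6.2–6.4.

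If $N$ is a chain, we show by induction on $|L|$ that $T$ is good and is controlled by the empty set. This is clear for $L=\emptyset$. Otherwise the induction hypothesis makes the removal of a minimal black point a deletion, and Lemmas 3.1 and 3.2 apply. ∎

## 7. The derived poset and the main theorems

**Construction of $P$.** Let $T=T(S,p)$ be admissible. If $N$ is a chain, put $N'=N$. Otherwise proceed as follows.

1. Find the skeleton $\Sigma$, and put $e=\sum_j|L_j|$.
2. In type $1^*$, remove $d$ from $\Sigma$, adjoin the black point $c_1\wedge b_2$, and increase $e$ by one.
3. The black points of $\Sigma^{+e}$ now form a chain. Remove them from the bottom up by full steps. The result is a white poset $N'\supseteq N$ of width two.

Put
$$P=\hat a(N')\sqcup Q,$$
where $\xi\in\hat a(N')$ is below $q\in Q$ exactly when $\xi\le t$ for some $t\in N$ with $t<q$.

**Proof of Theorem A.** By Propositions 2.1 and 2.2, differentiability is equivalent to goodness. By Propositions 4.2 and 6.5, goodness is equivalent to admissibility.

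Section 6 shows that a sequence of steps leads from $T$ to $N'$. So Lemma 3.1 gives an isomorphism $\mathcal H(T)\setminus\{k_\emptyset\}\cong\hat a(N')$ that fixes $N$. Thus the poset of Proposition 2.1 is the one just constructed, which does not depend on $k$. The functor is given in Proposition 2.1, and uniqueness was shown in Section 2. ∎

**Proof of Theorem B(1).** The condition says that $T$ has no three-element antichain with at least two white points.

Suppose that it holds. Each $X_i$ contains such an antichain, so $T$ is admissible. Either $N$ is a chain, or $T$ has type $0$ with $r=0$. Only deletions are needed, so the relevant spaces are the $k_F$ with $F$ a filter of $N$. Since $\operatorname{Hom}(k_F,V|_T)=\bigcap_{t\in F}V(t)$, the functor of Proposition 2.1 is $D_p$.

Conversely, suppose that $D_p$ induces an equivalence. By the uniqueness of $P$, there are exactly $|\hat a(N)|+1$ relevant spaces. The $k_F$ with $F$ a filter of $N$ already account for all of them. If $T$ had a three-element antichain with at least two white points, we could place three distinct lines of a plane on it and induce to $T$. This would give a further relevant space, of dimension two. ∎

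**Proof of Theorem B(2).** Kleiner's theorem [K] says that $S$ has finitely many indecomposable spaces exactly when it contains none of
$$(1,1,1,1),\quad(2,2,2),\quad(1,3,3),\quad Z_4\sqcup(4),\quad(1,2,5).$$
If $S$ contains one of these, let $p$ be the top of its last chain. Then $T(S,p)$ contains $X_1,\dots,X_5$, respectively.

Conversely, suppose that $T(S,p)$ contains $X_i$. For $i\le6$, the subposet $X_i\cup\{p\}$ is on Kleiner's list. The posets $X_8,X_9,X_{10}$ are themselves on the list. All remaining $X_i$ contain a four-element antichain. Theorem A finishes the proof. ∎

**Example 1: arbitrary width.** Let $R$ be any poset. Let $S=R\cup\{a,b,c,p\}$, with the additional relations $R<a$, $R<p$ and $c<p$. Then $T(S,p)$ is admissible of type $0$, and all of $R$ is idle. The derived poset has four points:
$$\xi_1<\xi_2<\{a,b\}.$$
So $S\text{-sp}/\mathfrak F_p$ has exactly six indecomposables, even if $R$ is wild. The functor $D_p$ does not induce an equivalence here, because of the antichain $\{a,b,c\}$. For $R$ of infinite type, no finite sequence of Nazarova–Roiter, Kleiner–Reitenbach or two-point differentiations leads from $S$ to $P$, since each of them preserves infinite type.

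**Example 2: the width hypothesis fails everywhere.** Let $S$ be the ten-point poset generated by
$$b<b_1,\qquad c_3<c_2<c_1<p,\qquad l_1<\{a,c_2\},\qquad l_2<\{b,c_1\},\qquad l_3<\{a,b_1,p\}.$$
It has four minimal points, so $w(S\setminus{\uparrow}t)\ge3$ for every $t\in S$. Thus [KR, Theorem 5.4] applies at no point.

However, $T(S,p)$ is an extension of a skeleton of type $3$, with $L_j=\{l_j\}$ for $j=1,2,3$. So $S$ is differentiable at $p$. Here $e=3$, and the three full steps enlarge the white part from $6$ points to $8$, $11$ and $16$. The last of these posets has $10$ pairs, so $P$ has $26$ points.
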